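\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Dil}{Dil}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\supp}{supp}

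\begin{document}

\title[Escaping Fatou components with prescribed dynamics]{Escaping Fatou components with prescribed internal dynamics in the punctured plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'i-Pete constructed transcendental self-maps of $\C^*$, of any index, with wandering domains and hyperbolic Baker domains of any possible essential itinerary. We show that the dynamics inside these components can be prescribed as well, up to conformal conjugacy. We consider inner functions whose singular values lie in a compact set or, for Baker domains, in a horodisc at the Denjoy--Wolff point, and prove that they can be realised if and only if their singularities on the unit circle form a set of zero logarithmic capacity. In particular, a single map can have Baker domains of all three types, of all possible degrees and with all periodic itineraries. The results also hold for entire functions, where they answer a question of Fagella and Henriksen and, for this class of inner functions, a question of Lyubich.
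\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a holomorphic self-map of a Riemann surface $S$. The \textit{Fatou set} $F(f)$ is the largest open set on which the iterates $f^k$ form a normal family, its components are the \textit{Fatou components} of $f$, and $J(f):=S\setminus F(f)$ is the \textit{Julia set}. We deal with transcendental entire functions, for which $S=\C$, and mainly with \textit{transcendental self-maps of} $\C^*$, for which $S=\C^*:=\C\setminus\{0\}$ and there is an essential singularity at each puncture. A map of the second kind can be written as $f(z)=z^ne^{u(z)}$ with $u$ holomorphic in $\C^*$, and the integer $n$ is its \textit{index} $\ind(f)$.

In $\C^*$ an orbit can escape by jumping between the two punctures. The \textit{escaping set} $I(f)$ consists of the points whose orbit has no limit point in $\C^*$. Following \cite{Mar16}, for $e\in\{0,\infty\}^{\N_0}$ we denote by $I_e(f)$ the set of $z\in I(f)$ for which there are $\ell,m\in\N_0$ with
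$$
|f^{k+\ell}(z)|>1\iff e_{k+m}=\infty\quad\mbox{ for all }k\in\N_0,
$$
and we refer to $e$ as the \textit{essential itinerary} of these points. A Fatou component in $I(f)$ is either a \textit{wandering domain}, whose forward images lie in distinct Fatou components, or is eventually mapped into a periodic component, called a \textit{Baker domain}.

Suppose that $U,U'$ are simply connected Fatou components with $f(U)\subseteq U'$, and let $\phi:\D\to U$ and $\psi:\D\to U'$ be Riemann maps. Then $g=\psi^{-1}\circ f\circ\phi$ is an \textit{inner function}, that is, a holomorphic self-map of $\D$ with radial limits of modulus one almost everywhere (see \cite[Proposition~1.1]{ERS20}). Two sets attached to $g$ will be important. The set $\sing(g^{-1})$ of \textit{singular values} is the smallest relatively closed subset of $\D$ over whose complement $g$ is a covering map. The set $\Sigma(g)$ of \textit{singularities} consists of the points of $\partial\D$ across which $g$ has no analytic continuation. For a finite Blaschke product, the first set is finite and the second is empty. The inner functions for which $\sing(g^{-1})$ is compact are known as \textit{one component} inner functions (see \cite[Section~1.5]{Ivr26}).

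Wandering domains of self-maps of $\C^*$ were first constructed by Baker \cite{Bak87} and Kotus \cite{Kot90}. Mart\'i-Pete \cite[Theorem~1.1]{Mar18} showed that they occur with every essential itinerary and every index; his construction does not determine the inner functions. For entire functions, Evdoridou, Mart\'i-Pete and Rempe \cite{EMR26} recently realised arbitrary escaping wandering dynamics on full compact sets up to conjugacy, which includes all sequences of finite Blaschke products. Infinite degree cannot arise on compact sets. Betsakou \cite{Bet26} notes the lack of wandering domains of infinite degree in the literature and announces examples obtained by lifting. Our first result decides which sequences of one component inner functions occur.

\begin{thm}\label{thm:wd}
Let $e\in\{0,\infty\}^{\N_0}$ and $n\in\Z$, and let $g_j$, $j\in\N_0$, be inner functions such that each set $\sing(g_j^{-1})$ is compact. The following are equivalent:
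\begin{enumerate}
\item[(a)] each set $\Sigma(g_j)$ has zero logarithmic capacity;
\item[(b)] there are a transcendental self-map $f$ of $\C^*$ with $\ind(f)=n$, wandering domains $U_j\subseteq I_e(f)$ and Riemann maps $\phi_j:\D\to U_j$ such that $f\circ\phi_j=\phi_{j+1}\circ g_j$ for all $j\in\N_0$.
\end{enumerate}
\end{thm}

We turn to Baker domains. By work of Cowen \cite{Cow81}, K\"onig \cite{Kon99} and Fagella and Henriksen \cite{FH06}, they fall into three types: \textit{hyperbolic}, \textit{simply parabolic} and \textit{doubly parabolic} (see Section~\ref{sec:ex}). The \textit{degree} of a Baker domain is that of its first return map, and it is at least two in the doubly parabolic case. Bergweiler and Zheng \cite{BZ12} gave the first entire function with a non-univalent simply parabolic Baker domain. Fagella and Henriksen \cite[p.~385]{FH06} asked whether a hyperbolic or simply parabolic Baker domain can have finite degree greater than one. Betsakou \cite{Bet26} returned to this question and showed that such examples cannot be obtained by lifting an invariant component that contains the origin.

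In $\C^*$, Kotus \cite{Kot90} constructed invariant Baker domains, and a doubly connected one was found in \cite{EMS19}. Mart\'i-Pete \cite[Theorem~1.2]{Mar18} obtained hyperbolic Baker domains with every periodic essential itinerary and every index. He remarked that his method adapts to the doubly parabolic type, and left the simply parabolic type open \cite[Remark~1.3]{Mar18}. The next theorem prescribes the whole conformal conjugacy class, and hence the type. Recall that the iterates of a holomorphic self-map of $\D$ without fixed points converge to a point of $\partial\D$, its \textit{Denjoy--Wolff point}, and that a \textit{horodisc} at $p\in\partial\D$ is a smaller disc internally tangent to $\partial\D$ at $p$.

\begin{thm}\label{thm:bd}
Let $n\in\Z$ and $N\in\N$ and, for $j\in\Z/N\Z$, let $e_j\in\{0,\infty\}$ and let $g_j$ be an inner function. Suppose that, for each $j$, the map $g_{j+N-1}\circ\cdots\circ g_j$ has no fixed point in $\D$, and that $\sing(g_{j-1}^{-1})$ lies in a horodisc at its Denjoy--Wolff point. The following are equivalent:
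\begin{enumerate}
\item[(a)] each set $\Sigma(g_j)$ has zero logarithmic capacity;
\item[(b)] there are a transcendental self-map $f$ of $\C^*$ with $\ind(f)=n$, a cycle of $N$ distinct Baker domains $U_j$ with $f^{kN}\to e_j$ in $U_j$ as $k\to\infty$, and Riemann maps $\phi_j:\D\to U_j$ such that $f\circ\phi_j=\phi_{j+1}\circ g_j$ for all $j$.
\end{enumerate}
\end{thm}

The horodisc condition is the one that defines the parabolic one component inner functions in \cite{Ivr26}. It holds whenever the singular values form a compact set, and also for the inner function of Fatou's example $z+1+e^{-z}$, computed in \cite[Theorem~1.9]{ERS20}.

A function has only countably many Fatou components, and this is the only restriction on combining the two theorems.

\begin{thm}\label{thm:all}
Fix $n\in\Z$. Any countable collection of sequences as in Theorem~\ref{thm:wd} and of cycles as in Theorem~\ref{thm:bd}, each satisfying \textup{(a)} and each with its own itinerary, is realised on distinct Fatou components by a single transcendental self-map of $\C^*$ of index $n$. If all the symbols equal $\infty$, then the collection is also realised by a transcendental entire function without zeros.
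\end{thm}

\begin{cor}\label{cor:types}
For every $n\in\Z$, there is a transcendental self-map $f$ of $\C^*$ with $\ind(f)=n$ such that, for every periodic $e\in\{0,\infty\}^{\N_0}$, the set $I_e(f)$ contains hyperbolic and simply parabolic Baker domains of every degree $1\leqslant d\leqslant\infty$, and doubly parabolic Baker domains of every degree $2\leqslant d\leqslant\infty$. There is also a transcendental entire function with Baker domains of all these types and degrees, of every period.
\end{cor}

This settles the case left open in \cite{Mar18} and answers the question of Fagella and Henriksen.

Lyubich asked which inner functions arise from invariant Fatou components of entire functions (see \cite{ERS20}). Evdoridou, Rempe and Sixsmith \cite[Theorem~1.4]{ERS20} realised the finite Blaschke products whose Julia set is the whole circle, and some particular families of infinite degree are treated in \cite{ERS20,Bet26}. Our method gives the following answer.

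\begin{thm}\label{thm:entire}
Let $g$ be an inner function that is not an automorphism with a fixed point in $\D$. Suppose that $\sing(g^{-1})$ is compact, or that $g$ has no fixed point in $\D$ and $\sing(g^{-1})$ lies in a horodisc at the Denjoy--Wolff point. Then $g$ is conformally conjugate to the restriction of a transcendental entire function to an invariant Fatou component if and only if $\Sigma(g)$ has zero logarithmic capacity.
\end{thm}

\begin{rmk}
We do not characterise the realisable inner functions without a hypothesis on the singular values. Also, our functions are not explicit, so we do not address the request for explicit examples in \cite{Mar18}.
\end{rmk}

There are two difficulties in the construction. First, if we view $g$ as a self-map of the upper half-plane, it has poles and singularities on the real line, so it cannot be approximated as it stands. We move these points to infinity by an embedding $\iota$ of the half-plane into itself, and use $g\circ\iota^{-1}$ as a model. Second, an approximation error, however small, may change the conjugacy class. We therefore extend the model \textit{exactly} to a quasiregular map, in such a way that the new dilatation lies in a basin of attraction. Models on unbounded sets were realised up to quasiconformal conjugacy, in a different setting and by different means, by Bishop \cite{Bis15}. The use of an attracting basin to separate the components is taken from \cite{Bak87,Mar18}.

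\vspace{5pt}
\noindent\textbf{Structure of the paper.} Section~\ref{sec:ex} deduces Corollary~\ref{cor:types} from Theorem~\ref{thm:all}, and Section~\ref{sec:nec} shows that the capacity condition is necessary. Section~\ref{sec:approx} contains two approximation lemmas, which lead to a general realisation theorem in Section~\ref{sec:model}. From it we obtain Theorem~\ref{thm:wd} in Section~\ref{sec:wd}, and Theorems~\ref{thm:bd}, \ref{thm:all} and~\ref{thm:entire} in Section~\ref{sec:bd}.

\vspace{5pt}
\noindent\textbf{Notation.} We write $\N_0=\N\cup\{0\}$, $D(z,r)$ for an open Euclidean disc, $\HH$ for the upper half-plane and $\varrho$ for the hyperbolic distance in $\HH$, with density $1/\Im z$. We put
$$
\Delta:=\overline{D(i,1/2)}\quad\mbox{ and }\quad\omega(z):=\frac{1}{|z+i|^2\,\Im z}\quad\mbox{ for }z\in\HH.
$$
Since $|\nabla\log\omega|\leqslant 3/\Im z$, the function $\log\omega$ is $3$-Lipschitz with respect to $\varrho$. Capacity means logarithmic capacity. The pointwise dilatation of a quasiregular map $G$ is denoted by $\Dil_G\geqslant1$. We use the standard properties of these maps \cite{BF14}, including the fact that non-constant ones preserve null sets under images and preimages.

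\section{Explicit inner functions of each type}\label{sec:ex}

The first return map of a simply connected Baker domain is conjugate to a map $h:\HH\to\HH$ with $h^k\to\infty$. By the Julia--Wolff theorem, $\lambda:=\lim_{y\to+\infty}h(iy)/(iy)\geqslant 1$ and $\Im h(z)\geqslant\lambda\Im z$. The type is hyperbolic if $\lambda>1$. If $\lambda=1$, it is doubly parabolic when $\varrho(h^k(z),h^{k+1}(z))\to0$, and simply parabolic otherwise (see \cite{Cow81,Kon99,BZ12}).

\begin{ex}\label{ex:types}
For $\lambda\geqslant1$, $b\in\R$ and $d\in\N\cup\{\infty\}$ with $(\lambda,b,d)\neq(1,0,1)$, let
$$
h(z):=\lambda z+b-\sum_{k=1}^{d-1}\frac1{z-k}\ \mbox{ if }d<\infty,\qquad h(z):=\lambda\cot\frac1z+b\ \mbox{ if }d=\infty.
$$
Then $h$ is an inner function of $\HH$ of degree $d$, with finitely many singular values and at most one singularity, and $h^k\to\infty$. It is hyperbolic if $\lambda>1$, simply parabolic if $\lambda=1$ and $b\neq0$, and doubly parabolic if $\lambda=1$ and $b=0$.
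\end{ex}

\begin{proof}[Proof of Example~\ref{ex:types}]
If $d<\infty$, then $h$ is a real rational map of degree $d$ that preserves $\HH$. If $d=\infty$, then $h$ is a universal covering of $\HH\setminus\{b+\lambda i\}$, and its only singularity is $0$. In both cases $h(z)=\lambda z+b+r(1/z)$ near infinity, where $r$ is a real power series with $r(0)=0$. As $h$ is not the identity and $\lambda\geqslant 1$, its Denjoy--Wolff point is $\infty$.

Let $\lambda=1$ and $z_k:=h^k(i)$. Then $z_{k+1}-z_k\to b$ and $\Im z_k\geqslant1$, so $\varrho(z_k,z_{k+1})\to0$ if $b=0$. If $b\neq0$, then $z_k\sim kb$ and $\Im z_{k+1}=(1+O(k^{-2}))\Im z_k$. Thus $\Im z_k$ is bounded and $\varrho(z_k,z_{k+1})\not\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:types}]
For each finite word $e_0\ldots e_{N-1}$ and each map $h$ from Example~\ref{ex:types} with $(\lambda,b)\in\{(2,0),(1,1),(1,0)\}$, consider the cycle in which $g_0$ is conjugate to $h$ and the other maps are the identity. Apply Theorem~\ref{thm:all} to these countably many cycles, using only the words $\infty\ldots\infty$ in the entire case.
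\end{proof}

\section{Singularities of associated inner functions}\label{sec:nec}

The next lemma gives the necessity of the capacity condition in Theorems~\ref{thm:wd}, \ref{thm:bd} and~\ref{thm:entire}. It is related to \cite[Theorem~1.2]{ERS20}, where singularities are matched with accesses to infinity. We use two classical facts about a univalent function in $\D$. It has finite radial limits outside a set of zero capacity (Beurling's theorem \cite[Theorem~9.19]{Pom92}), and it has at most one asymptotic value at each point of $\partial\D$ \cite[Corollary~2.17]{Pom92}.

\begin{lem}\label{lem:nec}
Let $f$ be a transcendental entire function or a transcendental self-map of $\C^*$. Let $\phi:\D\to U$ and $\psi:\D\to U'$ be Riemann maps of Fatou components with $f(U)\subseteq U'$, and put $g:=\psi^{-1}\circ f\circ\phi$. If $P:=\overline{\sing(g^{-1})}\cap\partial\D$ is countable, then $\Sigma(g)$ has zero capacity.
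\end{lem}

\begin{proof}
The set $B$ of asymptotic values of $\psi$ at points of $P$ is countable, and hence so is $A:=(\{0\}\cup f^{-1}(B))\setminus U$. Apply Beurling's theorem to $\phi$ and to $1/(\phi-a)$ for $a\in A$. We find that, for $\zeta\in\partial\D$ outside a set of zero capacity, $\phi$ has a radial limit $a_\zeta\in\C\setminus A$. It suffices to show that such a point $\zeta$ is not a singularity.

We have $a_\zeta\in J(f)$ and $\psi(g(t\zeta))\to f(a_\zeta)\in J(f)\setminus B$ as $t\to1$. So $|g(t\zeta)|\to1$, and $g(t\zeta)$ does not converge to a point of $P$. Its cluster set is connected, and therefore contains a point $\sigma\in\partial\D\setminus P$. Choose $0<r<1$ so that $D(\sigma,r)$ misses $\sing(g^{-1})\cup\{g(0)\}$, and then choose $z=t\zeta$ with $|g(z)-\sigma|<r/32$.

Let $q$ be the branch of $g^{-1}$ on $D(\sigma,r)\cap\D$ with $q(g(z))=z$. It has no zeros, and $|q(w)|\to1$ as $|w|\to1$. By reflection, $q$ extends to a univalent function on $D(\sigma,r)$ that preserves the unit circle and each of its sides. Since $\zeta$ is the point of $\partial\D$ nearest to $z$, Koebe's growth theorem gives
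$$
|\zeta-q(\sigma)|\leqslant2|z-q(\sigma)|\leqslant8|q'(\sigma)|\,|g(z)-\sigma|<r|q'(\sigma)|/4.
$$
By the one-quarter theorem, $\zeta\in q(D(\sigma,r))$, and $q^{-1}$ continues $g$ across $\zeta$.
\end{proof}

\section{Preliminaries on approximation theory}\label{sec:approx}

From now on, either $S=\C^*$ and $n\in\Z$, or $S=\C$ and $n=0$. Closures and boundaries of subsets of $S$ are taken in $S$. A \textit{round set} is a closed annulus (if $S=\C^*$) or a closed disc (if $S=\C$) centred at the origin.

\begin{dfn}[Arakelyan set]
A \textit{hole} of a closed set $E\subseteq S$ is a component of $S\setminus E$ that is relatively compact in $S$. We call $E$ an \textit{Arakelyan set} if it has no holes and, for each round set $D$, the union of the holes of $E\cup D$ is relatively compact in $S$.
\end{dfn}

We use Mergelyan's theorem in the following form (see \cite[Chapters~III and~IV]{Gai87}): if $Q\subseteq S$ is compact and has no holes, then every function that is continuous on $Q$ and holomorphic in $\inte Q$ is a uniform limit on $Q$ of functions holomorphic in $S$. Note also that a compact set without holes has arbitrarily small compact neighbourhoods without holes, obtained by filling in the holes of its closed $\eps$-neighbourhoods.

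Our first lemma replaces the error in Arakelyan's theorem by dilatation. The exhaustion in its proof follows Rosay and Rudin \cite{RR89}.

\begin{lem}\label{lem:ext}
Let $E\subseteq S$ be a non-empty Arakelyan set. Let $u$ be continuous in a neighbourhood of $E$, and suppose that $\hat f(z)=z^ne^{u(z)}$ is $2$-quasiregular there and is holomorphic without critical points near $\partial E$. Let $O\subseteq S$ be an open set that contains $\hat f(\partial E)$. Then there is a $2$-quasiregular map $G:S\to\C^*$, of the form $z^ne^{w(z)}$ with $w$ continuous, such that $G=\hat f$ on $E$ and $G$ is holomorphic outside $E\cup G^{-1}(\overline O)$.
\end{lem}

\begin{proof}
Take an open set $M_0\supseteq E$ so small that, on $M_0\setminus E$, the map $\hat f$ is holomorphic, has no critical points and takes values in $O$. Put $D_0:=\emptyset$ and choose an increasing sequence of round sets $D_k$, $k\in\N$, that meet $E$ and exhaust $S$, such that the union $E_k$ of $E\cup D_k$ and its holes lies in $E\cup\inte D_{k+1}$. Starting from $u_0:=u$, we construct continuous functions $u_k$ on open sets $M_k\supseteq E_k$ such that
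\begin{enumerate}
\item[(i)] $G_k(z):=z^ne^{u_k(z)}$ is $2$-quasiregular, and $u_k=u$ in a neighbourhood of $E$;
\item[(ii)] $G_k(Z_k\setminus E)\subseteq O$, where $Z_k$ is the set of points of $M_k$ with no neighbourhood in which $G_k$ is holomorphic;
\item[(iii)] $|u_{k+1}-u_k|<2^{-k}$ on $D_k$.
\end{enumerate}

Suppose that $u_k$ is given. The compact set $E_k\cap D_{k+2}$ has no holes, so it has a compact neighbourhood $Q\subseteq M_k$ without holes. Let $\psi$ be a $2$-quasiconformal homeomorphism of $\C$ that fixes $0$ and whose Beltrami coefficient equals that of $G_k$ on $Q$ and vanishes elsewhere. Let $\ell$ be a continuous logarithm of $(\psi(z)/z)^n$ on $S$, with $\ell:=0$ if $n=0$. The function $(u_k-\ell)\circ\psi^{-1}$ is continuous on $\psi(Q)$, and it is holomorphic in the interior because its exponential is $z^{-n}G_k(\psi^{-1}(z))$. Hence, for any $\eps>0$, there is a holomorphic function $R$ on $S$ such that
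$$
v:=R\circ\psi+\ell\quad\mbox{ satisfies }\quad|v-u_k|<\eps\ \mbox{ on }Q.
$$
The map $H(z):=z^ne^{v(z)}=\psi(z)^ne^{R(\psi(z))}$ is $2$-quasiregular on $S$ and holomorphic outside the compact set $Z_k\cap Q$.

Independently of $\eps$, choose an open set $W$ with $E\subseteq W\subseteq M_0\cap M_k$ such that $u_k=u$ on $W$ and $W\cap D_{k+2}\subseteq\inte Q$. Choose also a smooth function $\eta:S\to[0,1]$ with support in $W$ that equals $1$ on an open set $W'\supseteq E$. Define
$$
u_{k+1}:=\eta u+(1-\eta)v\quad\mbox{ on }M_{k+1}:=W'\cup\inte D_{k+2}.
$$
The compact set $Y:=(D_{k+2}\cap\supp\eta)\setminus W'$ lies in the open set $(W\setminus E)\cap\inte Q$, where $u$ and $v$ are holomorphic and $|u-v|<\eps$. By Cauchy's estimates, $\eta u+(1-\eta)v$ tends to $u$ in the $C^1$ sense near $Y$ as $\eps\to0$. Since $\hat f'\neq0$ on $Y$ and $\hat f(Y)\subseteq O$, properties (i) and (ii) hold at the points of $Y\cap M_{k+1}$ if $\eps$ is small. Near any other point of $M_{k+1}$, the map $G_{k+1}$ equals $\hat f$ or $H$. The set $(Z_k\cap Q)\setminus E=(Z_k\cap Q)\setminus W$ is compact, so $H$ maps it into $O$ if $\eps$ is small. This gives (i) and (ii), and (iii) holds if $\eps<2^{-k}$.

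By (iii), the functions $u_k$ converge locally uniformly in $S$. The limit $G$ of the maps $G_k$ is $2$-quasiregular and equals $\hat f$ on $E$. If $z\notin E$ and $G(z)\notin\overline O$, then by (ii) the maps $G_k$, for large $k$, are holomorphic in a fixed neighbourhood of $z$, and so is $G$.
\end{proof}

The second lemma approximates the identity by an embedding that sends a given set of zero capacity to infinity. Conformal maps with prescribed values on such sets are known to exist (see \cite{Bis06}); what we need in addition is the rate in (iii). We use Evans' theorem \cite[Section~5.5]{Ran95}: a non-empty compact set of zero capacity carries a probability measure $\nu$ such that $-\int\log|s-t|\,d\nu(t)\to+\infty$ as $s$ tends to any point of the set.

\begin{lem}\label{lem:finger}
Let $X\subseteq\R$ be a closed set of zero capacity with $0\notin X$, and let $\delta>0$. There is a smooth injective map $\xi:\HH\to\HH$, holomorphic outside $\Delta$, such that
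\begin{enumerate}
\item[(i)] the closure of $\xi(\HH)$ in $\C$ is contained in $\HH$;
\item[(ii)] $\xi(z)\to\infty$ as $z$ tends to any point of $X\cup\{\infty\}$;
\item[(iii)] the function $u(z):=\xi(z)-z$ satisfies
$$
\frac{|u(z)|}{\Im z}+\|\mathrm Du(z)\|\leqslant\delta\,\omega(z)\quad\mbox{ whenever }\omega(z)\leqslant1/\delta.
$$
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $X\neq\emptyset$ and $\delta\leqslant1$. The closed set $Y:=\{1+x^2:x\in X\}$ has zero capacity, and $t_0:=\min Y>1$. Let $\nu_k$ be an Evans measure of $Y\cap[t_0,t_0+k]$ and put $\nu:=\sum_{k\geqslant1}2^{-k}\nu_k$. On $W:=\C\setminus[t_0,+\infty)$, define
$$
v(s):=-\int\log(1-s/t)\,d\nu(t),
$$
using the principal branch, and let $b:=v'(0)>0$. Since $t/|t-s|\leqslant1+|s|/|t-s|$, we have
\begin{equation}\label{eq:v}
|\Im v(s)|\leqslant\pi,\qquad-\log(1+|s|)\leqslant\Re v(s)\leqslant\log\Bigl(1+\frac{|s|}{\dist(s,Y)}\Bigr).
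\end{equation}
The lower bound holds for each $\nu_k$ separately, so $\Re v(s)\to+\infty$ as $s$ tends to a point of $Y$. For small $\eps>0$, put
$$
\Phi(s):=s^2+\eps(v(s)-bs),\quad\mbox{ so that }\quad\Phi'(s)=2s+\eps\int\Bigl(\frac1{t-s}-\frac1t\Bigr)d\nu(t).
$$
Then $\Phi\to\infty$ at each point of $Y$. Also $\Phi(s)\to\infty$ as $s\to\infty$, because \eqref{eq:v} gives $\Re\Phi(s)\geqslant|s|^2/2-O(|s|)$ for $|\arg s|\leqslant\pi/6$, and $\Phi(s)=s^2+O(|s|)$ elsewhere.

On $(-\infty,t_0)$, the derivative $\Phi'(s)$ is real and has the sign of $s$, so $\Phi$ maps $(-\infty,0]$ bijectively onto $[0,+\infty)$. In $\HH$ we have $\Im\Phi'>0$. Integrating along segments, as in the Noshiro--Warschawski criterion, we see that $\Phi$ is injective on $\HH\cup(-\infty,0]$. In particular, $\Phi(\HH)$ misses $[0,+\infty)$. By symmetry, the only zero of $\Phi$ in $W$ is the double zero at the origin, so $\Phi=\Psi^2$ with $\Psi$ holomorphic in $W$ and $\Psi'(0)>0$. The function $\Psi$ is real and increasing on $(-\infty,t_0)$. In $\HH$ it is injective and takes no real value, so $\Psi(\HH)\subseteq\HH$. Thus $\Psi$ is univalent in $W$, and $\Psi-\Psi(1)$ maps $\C\setminus[1,+\infty)$ into $\C\setminus[0,+\infty)$. Therefore
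$$
\kappa(z):=\sqrt{\Psi(z^2+1)-\Psi(1)}
$$
defines a univalent map $\kappa:\HH\to\HH$ that tends to $\infty$ at each point of $X\cup\{\infty\}$.

We estimate $\kappa$ on the domain $A:=\{\omega<9/\delta\}\supseteq\Delta$, with implied constants that do not depend on $z\in A$ or on $\eps$. Bounded subsets of $A$ are relatively compact in $\HH$, so $|z|$ is comparable to $|z+i|$ on $A$. For $s=z^2+1$ we have $\dist(s,Y)\geqslant(\Im z)^2$, and hence $v(s)=O(\log|z|)$ as $z\to\infty$ in $A$, by \eqref{eq:v}. In particular, the holomorphic function $(v(s)-bs)/s^2$ is bounded for $z\in A$, and
$$
\Psi(s)=s\Bigl(1+\eps\,\frac{v(s)-bs}{s^2}\Bigr)^{1/2}=s-\frac{\eps b}2+O\Bigl(\frac\eps{|z|}\Bigr).
$$
Since $\Psi(1)=1+O(\eps)$, there is a real number $a=O(\eps)$ with $\kappa(z)^2=z^2-2a+O(\eps/|z|)$. As $A$ is connected and $\kappa(i)\in\HH$, it follows that
\begin{equation}\label{eq:kappa}
\kappa(z)=z-a/z+O(\eps/|z|^2)\quad\mbox{ for }z\in A.
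\end{equation}

It remains to remove the term $a/z$. Fix a smooth function $\eta$ that vanishes near $i$ and equals $1$ outside $D(i,1/4)$, and put
$$
\beta(w):=w+\eta(w)\,\frac{aw+i\eps}{1+w^2}\quad\mbox{ for }\Im w\geqslant0.
$$
Both $\beta(w)-w$ and its derivative are uniformly $O(\eps)$. So, for small $\eps$, the map $\beta$ is injective and proper, and $\Im\beta(x+iy)\geqslant\eps/(1+x^2)+y/2$. Hence $\xi:=\beta\circ\kappa$ is injective and satisfies (i) and (ii). By \eqref{eq:kappa}, $\kappa(D(i,1/3))\supseteq\overline{D(i,1/4)}$, so $\xi$ is holomorphic outside $\overline{D(i,1/3)}$. Moreover $\beta(w)=w+a/w+O(\eps/|w|^2)$, and so $u(z)=O(\eps/|z+i|^2)$ on $A$. On $\Delta$, the chain rule gives $\|\mathrm Du\|=O(\eps)$. If $z\notin\Delta$ and $\omega(z)\leqslant1/\delta$, then the disc $D(z,\Im z/10)$ lies in $A\setminus\overline{D(i,1/3)}$, and Cauchy's estimate gives $u'(z)=O(\eps\,\omega(z))$. Thus (iii) holds for small $\eps$.
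\end{proof}

\section{Construction of functions from a model}\label{sec:model}

We treat wandering and periodic components together. Let $\J$ be a countable disjoint union of copies of $\N_0$ and of cycles $\Z/N\Z$, so that $j+1$ is defined for each $j\in\J$. Let $g_j:\HH\to\HH$, $j\in\J$, be inner functions of $\HH$, and write $g_{j,k}:=g_{j+k-1}\circ\cdots\circ g_j$, with $g_{j,0}$ the identity. Let $X_j$ be the closed set of real singularities and real poles of $g_j$. At every other point of $\R$, the function $g_j$ is holomorphic and real. In this section, closures of subsets of $\HH$ are taken in $\C$.

\begin{dfn}[Tame family]\label{dfn:tame}
The family $(g_j)$ is \textit{tame} if each $X_j$ has zero capacity and omits $0$, and if for each $j$ there are a set $K_j\subseteq\HH$, which is a closed disc or a closed half-plane, a positive constant multiple $\omega_j$ of $\omega$, and a function $\Lambda_j:\HH\to(0,+\infty)$ such that
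\begin{enumerate}
\item[(T1)] $\Delta\subseteq K_j\subseteq\{\Lambda_j<1\}$ and $\sing(g_j^{-1})\subseteq\inte K_{j+1}$;
\item[(T2)] $\log\Lambda_j$ is $3$-Lipschitz with respect to $\varrho$, and $\omega_j\leqslant3$ on $\{\Lambda_j\leqslant3\}$;
\item[(T3)] $\Lambda_{j+1}\circ g_j\leqslant\Lambda_j$ on $\HH$, and $\Lambda_{j+1}\circ g_j\leqslant\Lambda_j-\omega_j$ on $\{1\leqslant\Lambda_j\leqslant3\}$;
\item[(T4)] there is a point $a_j$ with $g_{j,k}(a_j)\in K_{j+k}$ for all $k\in\N_0$, and either $\Lambda_{j+k}(g_{j,k}(a_j))\to0$ as $k\to\infty$, or $j+1=j$ and $a_j$ is an attracting fixed point of $g_j$.
\end{enumerate}
\end{dfn}

The functions $\Lambda_j$ will bound the total dilatation that an orbit has yet to meet. The goal of this section is the following result.

\begin{thm}\label{thm:real}
Let $(g_j)_{j\in\J}$ be a tame family and let $e_j\in\{0,\infty\}$, with all $e_j=\infty$ if $S=\C$. There are a holomorphic map $f:S\to\C^*$, which is a transcendental self-map of $\C^*$ of index $n$ if $S=\C^*$ and a transcendental entire function if $S=\C$, distinct Fatou components $U_j$ of $f$ and conformal isomorphisms $\phi_j:\HH\to U_j$ such that
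\begin{enumerate}
\item[(i)] $f\circ\phi_j=\phi_{j+1}\circ g_j$ for all $j\in\J$;
\item[(ii)] if $K_j$ is a half-plane, then $\phi_j(z)\to e_j$ as $z\to\infty$ in $K_j$;
\item[(iii)] for each $\eps>0$, all but finitely many of the sets $U_j$ lie within spherical distance $\eps$ of $e_j$.
\end{enumerate}
\end{thm}

Fix a tame family, and let $V_j$ be the component of $\{\Lambda_j<1\}$ that contains $K_j$. By (T3) and (T4), $g_j(V_j)\subseteq V_{j+1}$. In the first case of (T4), it follows from (T2) that, for each $R>0$,
\begin{equation}\label{eq:absorb}
\{z\in\HH:\varrho(z,g_{j,k}(a_j))\leqslant R\}\subseteq V_{j+k}\quad\mbox{ for all large }k.
\end{equation}
In both cases, the Schwarz--Pick lemma shows that the sets $V_j^k:=g_{j,k}^{-1}(V_{j+k})$, which increase with $k$, cover $\HH$. We begin by defining the model.

\begin{lem}\label{lem:model}
Put $B_j:=\{\Lambda_j<2\}$. There are quasiconformal maps $\iota_j$ from $\HH$ onto domains $\Omega_j$ such that, with $\hat g_j:=g_j\circ\iota_j^{-1}:\Omega_j\to\HH$ and $\hat g_{j,k}:=\hat g_{j+k-1}\circ\cdots\circ\hat g_j$,
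\begin{enumerate}
\item[(a)] $\overline{\Omega_j}\subseteq\HH$, and $\iota_j(z)\to\infty$ as $z$ tends to any point of $X_j\cup\{\infty\}$;
\item[(b)] $\iota_j$ is the identity on $\{\Lambda_j<1\}$;
\item[(c)] $B_j\subseteq\Omega_j$ and $\hat g_j(B_j)\subseteq B_{j+1}$;
\item[(d)] $\Dil_{\hat g_j}=1$ almost everywhere outside $B_j$, and $\prod_{k\geqslant0}\Dil_{\hat g_{j+k}}(\hat g_{j,k}(w))\leqslant2$ for almost every $w\in B_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\delta:=10^{-3}$ and write $\omega_j=c_j\omega$. Apply Lemma~\ref{lem:finger} to $X_j$ and $c_j\delta$. By (T2), we obtain a map $\xi(z)=z+u(z)$ with
\begin{equation}\label{eq:u}
|u(z)|/\Im z+\|\mathrm Du(z)\|\leqslant\delta\,\omega_j(z)\leqslant3\delta\quad\mbox{ on }\{\Lambda_j\leqslant3\}.
\end{equation}
Put $\eta:=\min\{1,\max\{0,2-\Lambda_j\}\}$. By (T2), $|\nabla\eta|\leqslant6/\Im z$ almost everywhere. So the locally Lipschitz function $\eta u$ vanishes outside $B_j$, satisfies $|\eta u|\leqslant3\delta\Im z$, and
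$$
\|\mathrm D(\eta u)\|\leqslant6\delta\,\omega_j\leqslant18\delta\quad\mbox{ almost everywhere on }B_j.
$$
Extended by zero, it is $18\delta$-Lipschitz on $\C$. Hence $\chi(z):=z+\eta(z)u(z)$ is a bi-Lipschitz homeomorphism of $\C$ that is the identity outside $B_j$ and equals $\xi$ on $\{\Lambda_j<1\}$. The map $\iota_j:=\chi^{-1}\circ\xi$ satisfies (a) and (b). As $\xi$ is conformal outside $\Delta\subseteq\{\Lambda_j<1\}$, the map $\iota_j$ is quasiconformal and, almost everywhere in $\Omega_j$,
\begin{equation}\label{eq:dil}
\log\Dil_{\hat g_j}=\log\Dil_\chi\leqslant13\delta\,\omega_j\ \mbox{ on }\{1\leqslant\Lambda_j<2\},\qquad\Dil_{\hat g_j}=1\ \mbox{ elsewhere}.
\end{equation}

Suppose that $1\leqslant\Lambda_j(w)<2$, and put $y:=\Im w$ and $r:=\delta\,\omega_j(w)\leqslant3\delta$. The disc $\overline{D(w,3ry)}$ lies within hyperbolic distance $4r$ of $w$. On this disc, $\Im z$, $\omega_j$ and $\Lambda_j$ therefore differ from their values at $w$ by a factor of at most $e^{12r}<1.04$. By \eqref{eq:u}, we have $|u|\leqslant2ry$ there, and $|\chi(w)-w|\leqslant ry$. So $z\mapsto\chi(w)-u(z)$ maps the disc into itself and has a fixed point $z$, which means that $\iota_j(z)=w$. We have $\Lambda_j(z)<3$ and, by (b), $\Lambda_j(z)\geqslant1$. Hence (T3) gives
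\begin{align*}
\Lambda_{j+1}(\hat g_j(w))\leqslant\Lambda_j(z)-\omega_j(z)&\leqslant\Lambda_j(w)+2(e^{12r}-1)-\omega_j(w)/1.04\\
&\leqslant\Lambda_j(w)-\omega_j(w)/2.
\end{align*}
If $\Lambda_j(w)<1$, then $\hat g_j(w)=g_j(w)$ and $\Lambda_{j+1}(\hat g_j(w))\leqslant\Lambda_j(w)$. This proves (c). By telescoping, it also shows that, for $w\in B_j$ and $w_k:=\hat g_{j,k}(w)$, the sum of $\omega_{j+k}(w_k)$ over the $k$ with $\Lambda_{j+k}(w_k)\geqslant1$ is at most $4$. Since $52\delta<\log2$, property (d) follows from \eqref{eq:dil}.
\end{proof}

Next we recover the maps $g_j$ inside the model by a pull-back argument.

\begin{lem}\label{lem:conj}
Let $W_j$ be the set of points $w$ such that $\hat g_{j,k}(w)$ is defined and lies in $V_{j+k}$ for some $k\in\N_0$. There are homeomorphisms $\theta_j:\HH\to W_j$, equal to the identity on $V_j$, such that $\hat g_j\circ\theta_j=\theta_{j+1}\circ g_j$.
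\end{lem}

\begin{proof}
We first describe a lifting operation. Write $g=g_j$, $K=K_{j+1}$ and $A:=\HH\setminus\inte K$. By (T1), $g$ is a covering map over $A$. For $w\in A$, let $\gamma_w\subseteq A$ be the shortest hyperbolic geodesic from $K$ to $w$; it depends continuously on $w$. For $z\in g^{-1}(A)$, let $\pi(z)\in g^{-1}(\partial K)$ be the initial point of the lift of $\gamma_{g(z)}$ that ends at $z$. Extended by the identity, $\pi$ is a retraction of $\HH$ onto $g^{-1}(K)$, so this set is connected.

Let $\theta:\HH\to\HH$ be continuous, injective and equal to the identity on $K$. Then $\theta(A)\subseteq A$. For $z\in g^{-1}(A)$, let $\mathcal L_j\theta(z)$ be the endpoint of the lift of $\theta\circ\gamma_{g(z)}$ that starts at $\pi(z)$, and let $\mathcal L_j\theta$ be the identity on $g^{-1}(K)$. This map is continuous, satisfies $g\circ\mathcal L_j\theta=\theta\circ g$, and sends each fibre $g^{-1}(w)$ bijectively onto $g^{-1}(\theta(w))$. So it is injective, with image $g^{-1}(\theta(\HH))$. The identity lifts to the identity.

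Suppose that two such maps $\theta,\theta'$ agree on a domain $V\supseteq K$. Each point of $V\cap A$ can be joined to $\partial K$ by a path in $V\cap A$. Lifting these paths, we see that $g^{-1}(V)$ is connected and, by the uniqueness of lifts, that $\mathcal L_j\theta=\mathcal L_j\theta'$ on $g^{-1}(V)$.

Now let $\theta_j^0$ be the identity and put $\theta_j^{k+1}:=\iota_j\circ\mathcal L_j\theta_{j+1}^k$. By induction on $k$, for all $j$ at once, the above remarks and Lemma~\ref{lem:model}(b) show that
\begin{itemize}
\item $\theta_j^k$ is continuous, injective and equal to the identity on $V_j$;
\item $\theta_j^k(\HH)$ is the domain of definition of $\hat g_{j,k}$, and $\hat g_{j,k}\circ\theta_j^k=g_{j,k}$;
\item $V_j^k$ is connected, and $\theta_j^{k+1}=\theta_j^k$ on $V_j^k$.
\end{itemize}
As the sets $V_j^k$ increase to $\HH$, there is a continuous injection $\theta_j$ that equals $\theta_j^k$ on $V_j^k$ for each $k$. It maps $V_j^k$ onto $\hat g_{j,k}^{-1}(V_{j+k})$, so it is a homeomorphism onto $W_j$, by invariance of domain. Finally, we let $k\to\infty$ in the relation $\hat g_j\circ\theta_j^{k+1}=\theta_{j+1}^k\circ g_j$.
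\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
We restrict the model to a closed set, place it in $S$, extend it by Lemma~\ref{lem:ext} and straighten the result.

\smallskip
\noindent\textit{Step 1: restricting the model.} The function $\ell_j(x):=\dist(x,\Omega_j)/3$ is positive and continuous on $\R$. Put
$$
L_j:=\{x+iy:y\geqslant\ell_j(x)\},\qquad C_j:=\{x+iy:\ell_j(x)/2\leqslant y\leqslant2\ell_j(x)\}.
$$
Then $K_j\subseteq\overline{\Omega_j}\subseteq L_j\setminus C_j$, and the curve $\partial L_j$ lies in $\inte C_j$. Let $E_j:=\hat g_j^{-1}(L_{j+1})\subseteq\Omega_j$. This set contains $B_j$ and $W_j$, because they are mapped into $\Omega_{j+1}$.

We claim that $E_j$ is closed in $\C$. Suppose that the points $\iota_j(z_m)\in E_j$ converge in $\C$. By Lemma~\ref{lem:model}(a), the sequence $(z_m)$ has no limit point in $X_j\cup\{\infty\}$. It has none in $\R\setminus X_j$ either, since $g_j$ is real there and $g_j(z_m)$ lies in the closed set $L_{j+1}\subseteq\HH$. So it has a limit point in $\HH$, and the claim follows.

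Thus $\partial E_j=\hat g_j^{-1}(\partial L_{j+1})$. By (T1) and Lemma~\ref{lem:model}(c) and (d), $\hat g_j$ is a holomorphic covering map over $\HH\setminus\overline{\Omega_{j+1}}\supseteq\partial L_{j+1}$. Hence $E_j$ is a surface with boundary, and each component of $\partial E_j$ is a simple curve that tends to infinity in both directions.

\smallskip
\noindent\textit{Step 2: placing the model in $S$.} For $m\in\N_0$, consider the half-strip
$$
T_m:=\{z\in\C:\Re z>m+2,\ |\Im z-2m|<1/2\}.
$$
Choose an injection $m:\J\to\{2,3,\ldots\}$. Let $\alpha_j$ map $\HH$ conformally onto $T_{m(j)}$ if $e_j=\infty$, and onto $1/T_{m(j)}$ if $e_j=0$, with $\alpha_j(z)\to e_j$ as $z\to\infty$. For $m\in\{0,1\}$, let $P_m$ be the closure in $S$ of $T_m\cup1/T_m$ if $S=\C^*$, and of $T_m$ if $S=\C$. Put
$$
C:=P_0\cup P_1\cup\bigcup_{j\in\J}\alpha_j(C_j),\qquad E:=C\cup\bigcup_{j\in\J}\alpha_j(E_j).
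$$
The sets $P_0$, $P_1$, $\alpha_j(C_j)$ and $\alpha_j(E_j)$ are closed in $S$ and pairwise disjoint. They form a locally finite family and lie in the right half-plane. With $\tau(z):=3+1/(4z+4)$, define
$$
\hat f:=\begin{cases}
\alpha_{j+1}\circ\hat g_j\circ\alpha_j^{-1}&\mbox{ near }\alpha_j(E_j),\\
\tau&\mbox{ near }C\setminus P_1,\\
\tau+1&\mbox{ near }P_1.
\end{cases}
$$
Then $\hat f(C)$ is relatively compact in $T_0$, and $\hat f(\partial E)\subseteq\inte C$. The map $\hat f$ is $2$-quasiregular, and it is holomorphic without critical points near $\partial E$. Since both $z$ and $\hat f(z)$ lie in the right half-plane, $\hat f(z)/z^n$ has a continuous logarithm.

We check that $E$ is an Arakelyan set. It is a closed subsurface of $S$ whose boundary components form a locally finite family of properly embedded lines. Let $D$ be a round set. Only finitely many of these lines meet $D$. So there is a round set $D'\supseteq D$ such that each point of $\partial E\setminus D'$ lies on an arc in $\partial E\setminus D$ that is not relatively compact in $S$. A component of $S\setminus(E\cup D)$ with such a point on its boundary has the whole arc on its boundary, and is not a hole. Thus every hole of $E\cup D$ has its boundary in $D'$, and hence lies in $D'$. The same argument with $D=D'=\emptyset$ shows that $E$ has no holes.

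Let $G:S\to\C^*$ be the map given by Lemma~\ref{lem:ext} with $O:=\inte C$.

\smallskip
\noindent\textit{Step 3: straightening.} Almost every point at which $\Dil_G>1$ lies in some $\alpha_j(B_j)$ or in $G^{-1}(C)$. In the first case, the product of the dilatations along its orbit is at most $2$, by Lemma~\ref{lem:model}. In the second case it is at most $4$, since after two steps the orbit stays in $T_0$, where $G=\tau$. Considering the first point of an orbit at which $\Dil_G>1$, we obtain
\begin{equation}\label{eq:prod}
\prod_{k\geqslant0}\Dil_G(G^k(z))\leqslant4\quad\mbox{ for almost every }z\in S.
\end{equation}
We now argue as in the usual surgery principles (see \cite[Chapter~5]{BF14}). Let $\mu_k$ be the Beltrami coefficient of $G^k$. Pulling back acts on the values of Beltrami coefficients by isometries of $\D$, so the hyperbolic distance between $\mu_k(z)$ and $\mu_{k+1}(z)$ is $\log\Dil_G(G^k(z))$. By \eqref{eq:prod}, $\mu_k$ converges almost everywhere to a coefficient $\mu$ of dilatation at most $4$. It is $G$-invariant, because $\mu_{k+1}=G^*\mu_k$, and it vanishes on each $\alpha_j(V_j)$, where all the iterates of $G$ are holomorphic.

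Let $\psi$ be a $4$-quasiconformal homeomorphism of $\C$ with Beltrami coefficient $\mu$ and $\psi(0)=0$. Then
$$
f:=\psi\circ G\circ\psi^{-1}:S\to\C^*
$$
is holomorphic, and has index $n$ if $S=\C^*$. At each puncture of $S$, the map $G$ has different limits along $P_0$ and $P_1$, so each puncture is an essential singularity of $f$.

Put $\psi_j:=\psi\circ\alpha_j$ and $\phi_j:=\psi_j\circ\theta_j$. Then $\phi_j$ is continuous and injective, and (i) holds by Lemma~\ref{lem:conj}. On $V_j$ we have $\phi_j=\psi_j$, so $\phi_j$ is holomorphic there and (ii) holds. It follows that $f^k\circ\phi_j=\phi_{j+k}\circ g_{j,k}$ is holomorphic on $V_j^k$. Hence $\phi_j$ is holomorphic on $V_j^k$ outside a discrete set, which is removable. So $\phi_j$ is conformal on $\HH$.

\smallskip
\noindent\textit{Step 4: identifying the Fatou components.} The map $f$ has an attracting fixed point in $\psi(T_0)$, whose basin contains $\psi(C)$ and $\psi(\partial E)$. On $\phi_j(\HH)$, the iterates of $f$ omit $\psi(T_0)$. By Montel's theorem, $\phi_j(\HH)$ lies in a Fatou component $U_j$, which is disjoint from this basin. Therefore $U_j\subseteq\psi_j(E_j)$. In particular, the components $U_j$ are distinct and (iii) holds.

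It remains to show that $U_j\subseteq\phi_j(\HH)$. Let $\psi_j(w)\in U_j$. Since $f^k(U_j)\subseteq U_{j+k}\subseteq\psi_{j+k}(E_{j+k})$, all the points $w_k:=\hat g_{j,k}(w)$ are defined, and $f^k(\psi_j(w))=\psi_{j+k}(w_k)$. Apply the Schwarz--Pick lemma to $f^k:U_j\to\psi_{j+k}(\HH)$. It shows that the hyperbolic distance in $\psi_{j+k}(\HH)$ between $\psi_{j+k}(w_k)$ and $\psi_{j+k}(g_{j,k}(a_j))$ is bounded independently of $k$. The maps $\psi_{j+k}$ are all $4$-quasiconformal, so $\varrho(w_k,g_{j,k}(a_j))$ is bounded too, by the quasiconformal Schwarz lemma. In the first case of (T4), it follows from \eqref{eq:absorb} that $w_k\in V_{j+k}$ for large $k$. In the second case, $U_j$ is the immediate basin of the attracting fixed point $\phi_j(a_j)$, so $w_k\to a_j\in V_j$. In both cases $w\in W_j=\theta_j(\HH)$, as required.
\end{proof}

\section{Construction of functions with wandering domains}\label{sec:wd}

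To apply Theorem~\ref{thm:real}, we transfer the inner functions to $\HH$, using one conformal isomorphism $\D\to\HH$ for each index $j$. If $\Sigma(g_j)$ has zero capacity, then so does $X_j$, because the poles are countable. A real translation of the $j$th coordinate shifts $X_j$ and does not affect the other sets $X_{j'}$. So we can, and always will, arrange that $0\notin X_j$ for all $j$.

For escaping components, we take
\begin{equation}\label{eq:Lambda}
\Lambda_j(z):=\sum_{k=0}^\infty\omega_{j+k}(g_{j,k}(z)).
\end{equation}

\begin{lem}\label{lem:series}
Suppose that, for each $j$, the series \eqref{eq:Lambda} converges at some point. Then it converges on $\HH$, conditions \textup{(T2)} and \textup{(T3)} hold, and $\Lambda_{j+k}(g_{j,k}(z))\to0$ as $k\to\infty$ for all $z\in\HH$.
\end{lem}

\begin{proof}
By the Schwarz--Pick lemma, the logarithm of each term is $3$-Lipschitz. So the series converges everywhere, and $\log\Lambda_j$ is $3$-Lipschitz. The identity $\Lambda_j=\omega_j+\Lambda_{j+1}\circ g_j$ gives the rest of (T2) and (T3). Finally, $\Lambda_{j+k}(g_{j,k}(z))$ is a tail of \eqref{eq:Lambda}.
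\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wd}]
By Lemma~\ref{lem:nec}, (b) implies (a). Assume (a). Choose closed discs $K_j\supseteq\Delta$ in $\HH$ inductively, so that
$$
g_j(K_j)\cup\sing(g_j^{-1})\subseteq\inte K_{j+1}\quad\mbox{ for }j\in\N_0,
$$
and choose $\omega_j$ so that $\omega_j\leqslant2^{-j-2}$ on $K_j$. The function \eqref{eq:Lambda} is then at most $1/2$ on $K_j$. By Lemma~\ref{lem:series}, the family is tame, with $a_j=i$. Let $f$ and $U_j$ be given by Theorem~\ref{thm:real}. The components $U_j$ are distinct and $f(U_j)\subseteq U_{j+1}$, so they are wandering domains. They lie in $I_e(f)$ by part (iii) of that theorem.
\end{proof}

\section{Construction of functions with Baker domains}\label{sec:bd}

In a cycle the same weight $\omega_j$ is used infinitely often, so the convergence of \eqref{eq:Lambda} has to come from the dynamics. The next lemma provides it for all three types at once, and is the reason for our choice of $\omega$.

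\begin{lem}\label{lem:sum}
Let $h:\HH\to\HH$ be holomorphic with $h^k\to\infty$. There is $M>0$ such that
$$
\sum_{k=0}^\infty\omega(h^k(z))\leqslant\frac M{\Im z}\quad\mbox{ for all }z\in\HH.
$$
\end{lem}

\begin{proof}
The harmonic function $\Im h(z)-\Im z$ is non-negative, by the Julia--Wolff theorem. If it vanishes, then $h(z)=z+b$ with $b\in\R\setminus\{0\}$, and the claim holds because $\sum_k((x+kb)^2+1)^{-1}$ is bounded for $x\in\R$. Otherwise, let $c>0$ be its value at $i$. By Harnack's inequality,
$$
\Im h(z)-\Im z\geqslant\frac{c\,\Im z}{|z+i|^2}.
$$
Since $|z+i|\geqslant1$, this implies that
$$
\frac1{\Im z}-\frac1{\Im h(z)}\geqslant\frac c{1+c}\,\omega(z),
$$
and summing along the orbit gives the result.
\end{proof}

We also need a version of Julia's lemma for the individual maps in a cycle.

\begin{lem}\label{lem:julia}
Let $g_j:\HH\to\HH$, $j\in\Z/N\Z$, be holomorphic, and suppose that the iterates of each map $g_{j,N}$ tend to $\infty$. There is $c>0$ such that $\Im g_{j,k}(z)\geqslant c\,\Im z$ for all $j$, all $k\in\N_0$ and all $z\in\HH$.
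\end{lem}

\begin{proof}
Since $\Im g_{j,N}(z)\geqslant\Im z$, it suffices to treat $k=1$. Put $z_m:=g_{0,m}(i)$, $d_m:=\varrho(i,z_m)$ and $M:=\max_j\varrho(i,g_j(i))$. Then $z_m\to\infty$, $d_m\to\infty$ and $d_{m+1}\leqslant d_m+M$. Given $j$, there are infinitely many $m\equiv j\pmod N$ with $d_{m+N}\geqslant d_m$. For these $m$ we have $d_{m+1}\geqslant d_m-NM$, and so
$$
\varrho(g_j(z),z_{m+1})-d_{m+1}\leqslant\varrho(z,z_m)-d_m+NM.
$$
Since $\varrho(z,w)-\varrho(i,w)\to-\log\Im z$ as $w\to\infty$ in $\HH$, we obtain $\Im g_j(z)\geqslant e^{-NM}\Im z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bd}]
The closure of a horodisc meets $\partial\D$ in one point, so (b) implies (a) by Lemma~\ref{lem:nec}. Assume (a), and choose the $j$th coordinate so that the Denjoy--Wolff point of $g_{j,N}$ is $\infty$. Horodiscs at this point become half-planes $\{\Im z>y\}$ with $y>0$. Let $c$ be as in Lemma~\ref{lem:julia}, and take $0<y_0<\min\{c,1/2\}$ so small that all the sets $\sing(g_j^{-1})$ lie in $\{\Im z>y_0\}$. Put $K_j:=\{\Im z\geqslant y_0\}$ and $a_j:=i$, so that $g_{j,k}(a_j)\in K_{j+k}$ for all $k$.

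Splitting the sum according to the residue of $k$ modulo $N$, we deduce from Lemmas~\ref{lem:sum} and~\ref{lem:julia} that there is $M>0$ with
$$
\sum_{k=0}^\infty\omega(g_{j,k}(z))\leqslant\frac M{\Im z}\quad\mbox{ for all }j\mbox{ and all }z\in\HH.
$$
With $\omega_j:=y_0\,\omega/(2M)$, the function \eqref{eq:Lambda} is at most $1/2$ on $K_j$. By Lemma~\ref{lem:series}, the family is tame.

Let $f$, $U_j$ and $\phi_j$ be given by Theorem~\ref{thm:real}. The points $g_{j,kN}(i)$ tend to $\infty$ in $K_j$, so
$$
f^{kN}(\phi_j(i))=\phi_j(g_{j,kN}(i))\to e_j\quad\mbox{ as }k\to\infty.
$$
By normality and Hurwitz's theorem, $f^{kN}\to e_j$ throughout $U_j$. Hence the components $U_j$ form a cycle of Baker domains as in (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We have shown that each of the given sequences and cycles is tame in suitable coordinates. A countable disjoint union of tame families is tame. Apply Theorem~\ref{thm:real} to this union, with $S=\C^*$ or $S=\C$, and conclude as in the proofs of Theorems~\ref{thm:wd} and~\ref{thm:bd}.
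\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entire}]
The condition is necessary by Lemma~\ref{lem:nec}. Suppose that $\Sigma(g)$ has zero capacity. If $g$ has no fixed point, then Theorem~\ref{thm:all} realises it on an invariant Baker domain. Otherwise, $g$ is not an automorphism and so, viewed as a self-map of $\HH$, it has an attracting fixed point $a$. Let $K$ be a closed hyperbolic disc centred at $a$, of radius $R$ so large that $\Delta\cup\sing(g^{-1})\subseteq\inte K$, and put
$$
\Lambda(z):=\exp(\varrho(a,z)-R-1).
$$
The set $\{\Lambda\leqslant3\}$ is compact, and $\Lambda(g(z))<\Lambda(z)$ for $z\neq a$. Hence (T1)--(T4) hold for the family that consists of $g$ alone, with any sufficiently small multiple of $\omega$ as the weight. Theorem~\ref{thm:real} with $S=\C$ gives the required function.
\end{proof}

\end{document}
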